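\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cw}{\curlywedge}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\chivar}{$\chi$-invariant}

\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Semiinvariant Forms, One Hyperplane at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a multiplicative character of a finite unitary reflection
group. Shepler proved that the \chivar{} differential forms make up an
exterior algebra under a twisted wedge product. We give a short proof.
An interpolation identity reduces the theorem to the case of a single
reflection, where it can be read off from monomials. The only result of
invariant theory that we assume is Chevalley's freeness theorem. The
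argument also gives the criterion for generators, the version for vector
fields, and the relation to logarithmic forms.
\end{abstract}
\maketitle

\section{Introduction}

In 1963, L. Solomon \cite{Sol} showed that the differential forms
invariant under a finite reflection group are an exterior algebra over
the ring $R$ of invariant polynomials. In 1977, R. Stanley \cite{Stan}
showed that the polynomials transforming by a multiplicative character
$\chi$ are the $R$-multiples of an explicit polynomial $Q_\chi$. In 1998,
A. Shepler \cite{Shep} found a common generalization. The \chivar{} forms
are closed under the product $\mu\wedge\omega/Q_\chi$, and with this
product they are an exterior algebra over $R$ on any basis of the
\chivar{} $1$-forms. Moreover, such a basis can be recognized from the
product of all its members.

We prove this theorem by localizing at one irreducible polynomial at a
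time. After localizing, we may replace the group by a subgroup that is
trivial or generated by one reflection (Lemma~\ref{lemma:interpolate}).
For such a subgroup the semiinvariants are spanned by monomials, and the
exterior algebra is visible (Lemma~\ref{lemma:local}). Since a rational
function without poles is a polynomial, closure under the product and
generation by $1$-forms then follow together
(Proposition~\ref{prop:basis}).

Earlier proofs turn on a determinant. Shepler first proves closure, and
then adapts Solomon's argument to reduce generation to a formula for the
determinant of a basis. She obtains that formula by comparing the basis
with two auxiliary families of forms, using Stanley's theorem, Steinberg's
factorization of the Jacobian, and Terao's theorem on basic derivations.
V. Beck \cite{Beck} follows the same plan in greater generality, taking
the two families from a theorem of E. Gutkin \cite{Gut}. The determinant
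can also be read directly from Gutkin's theorem, but this moves the work
into the proof of that theorem. The proof below uses none of these
results and needs no auxiliary families. Stanley's theorem and the
determinant formula come out as corollaries.

The principle of reducing to the stabilizers of hyperplanes is well known.
It goes back to Gutkin (see also \cite{Op}). The closest treatment is that
of A. Broer and J. Chuai \cite{BC}, who use height one primes, inertia
groups and completions to prove a Jacobian criterion for covariants.
Lemma~\ref{lemma:interpolate} is an elementary form of this principle,
proved with the Lagrange interpolation familiar from Galois theory
(compare \cite{CHR}). For invariant forms, arguments in codimension one
appear in \cite{Brion} and \cite{LMP}. The monomial computation in
Lemma~\ref{lemma:local} is the one behind Lemma~1 of \cite{Shep}. There it
yields only divisibility. Our point is that interpolation turns it into
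an exact description, from which the whole theorem follows.

\section{Notation}

We keep most of the notation of \cite{Shep}. Fix a finite unitary
reflection group $G$ on $V=\C^n$ and a character $\chi\colon G\to\C^*$.
The group acts on the ring $S$ of polynomials on $V$ by $gf=f\circ g^{-1}$.
Write $R=S^G$, and let $F$ be the field of fractions of $S$. The modules
$$
  \Omega^p:=S\otimes{\textstyle\bigwedge}^pV^*,\qquad
  \Omega:=\bigoplus_p\Omega^p
$$
lie in the algebra $F\otimes\bigwedge V^*$ of rational forms. A form $\mu$
is {\em \chivar{} under} a subgroup $K$ if $g\mu=\chi(g)\mu$ for all
$g\in K$; when no subgroup is named, $K=G$. A superscript $\chi$ denotes
the \chivar{} elements of a module.

Let $\I^p$ be the set of multiindices $I=\{I_1<\dots<I_p\}$ in
$\{1,\dots,n\}$. Put $dx_I=dx_{I_1}\wedge\dots\wedge dx_{I_p}$ and
$\vol=dx_1\wedge\dots\wedge dx_n$. An empty wedge product is $1$. The
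symbol $\doteq$ means equality up to a factor in $\C^*$.

Let $\A$ be the set of reflecting hyperplanes of $G$. Each $H\in\A$ is the
kernel of a linear form $\alpha_H$, and its pointwise stabilizer $G_H$ is
generated by a reflection $s_H$, of order $o(s_H)$. Let $a_H(\chi)$ be the
least integer $a\ge0$ with $\chi(s_H)=\det(s_H)^{-a}$, and set
$$
  Q_\chi:=\prod_{H\in\A}\alpha_H^{a_H(\chi)}.
$$

For an irreducible polynomial $\pi\in S$, let $S_\pi\subset F$ be the ring
of fractions whose denominators are not divisible by $\pi$. By unique
factorization, $\bigcap_\pi S_\pi=S$. We write $S_\pi X$ for the
$S_\pi$-span of a set $X$ of rational forms. Define
$$
  G_\pi:=\{g\in G:\ \pi\text{ divides }gu-u\text{ for all }u\in V^*\}.
$$
Each $gu-u$ is a linear form. So a nonidentity element lies in $G_\pi$
exactly when $\pi$ is a linear form whose kernel it fixes pointwise. Thus
$G_\pi=G_H$ if $\pi\doteq\alpha_H$ for some $H\in\A$, and $G_\pi$ is
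trivial otherwise.

We quote one fact. By C. Chevalley's theorem \cite{Chev}, $S$ is isomorphic
to $R\otimes\C[G]$ as an $R[G]$-module. Hence, for every finite dimensional
$G$-module $U$,
\begin{equation}\label{free}
  \tag{$*$} (S\otimes U)^\chi\text{ is a free $R$-module of rank }\dim U
\end{equation}
(see \cite{OrTer}, Lemma~6.45). The earlier proofs also assume this fact.

\section{Localizing}

The first lemma says that, over $S_\pi$, only the subgroup $G_\pi$ matters.

\begin{lemma}\label{lemma:interpolate}
Let $\pi\in S$ be irreducible. If $\mu\in\Omega^p$ is \chivar{} under
$G_\pi$, then $\mu\in S_\pi(\Omega^p)^\chi$.
\end{lemma}

\begin{proof}
For each $g\notin G_\pi$, the linear forms $u$ such that $\pi$ divides
$gu-u$ make up a proper subspace of $V^*$. Choose $u$ outside these
finitely many subspaces, and let
$$
  P(T):=\prod_{g\in G\setminus G_\pi}(T-gu)=\sum_k c_kT^k,\qquad c_k\in S.
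$$
Then $\pi$ does not divide $P(u)$, while $P(gu)=0$ for $g\notin G_\pi$.
The averages $\mu_k:=\sum_{g\in G}\chi(g)^{-1}g(u^k\mu)$ lie in
$(\Omega^p)^\chi$, and
$$
  \sum_k c_k\,\mu_k
  \;=\;\sum_{g\in G}P(gu)\,\chi(g)^{-1}g\mu
  \;=\;\Big(\sum_{g\in G_\pi}P(gu)\Big)\mu .
$$
The factor in parentheses is congruent to $|G_\pi|\,P(u)$ modulo $\pi$, so
it is a unit of $S_\pi$.
\end{proof}

We can now list the localized semiinvariants.

\begin{lemma}\label{lemma:local}
Let $\pi\in S$ be irreducible. There are rational $1$-forms
$\xi_1,\dots,\xi_n$, linearly independent over $F$, such that for all
$p\ge0$,
$$
  S_\pi(\Omega^p)^\chi=\bigoplus_{I\in\I^p}
     S_\pi\,Q_\chi\,\xi_{I_1}\wedge\dots\wedge\xi_{I_p}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:interpolate}, the left side is the $S_\pi$-span of the
forms in $\Omega^p$ that are \chivar{} under $G_\pi$. If $G_\pi$ is
trivial, then $Q_\chi$ is a unit of $S_\pi$, and we take $\xi_i=dx_i$.

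Otherwise $\pi\doteq\alpha_H$ for some $H\in\A$. Choose coordinates with
$x_1=\alpha_H$ and with $x_2,\dots,x_n$ fixed by $s_H$. Then $s_H$
multiplies $x_1$ and $dx_1$ by $\det(s_H)^{-1}$. It therefore scales each
monomial form, and a form is \chivar{} under $G_H$ exactly when all its
monomials are. Let $a=a_H(\chi)$ and $b=a_H(\chi\cdot\det)$. For a monomial
$m$ in $x_2,\dots,x_n$ and a multiindex $J$ not containing $1$,
\begin{align*}
  x_1^k\,m\,dx_J\ \text{ is \chivar{} under }G_H
     &\iff k\equiv a \pmod{o(s_H)},\\
  x_1^k\,m\,dx_1\wedge dx_J\ \text{ is \chivar{} under }G_H
     &\iff k\equiv b \pmod{o(s_H)}.
\end{align*}
Since $0\le a,b<o(s_H)$, the forms $x_1^a\,dx_J$ and
$x_1^b\,dx_1\wedge dx_J$ are a basis of $S_\pi\Omega^\chi$ over $S_\pi$.
As $Q_\chi/x_1^a$ is a unit of $S_\pi$, we may take
$\xi_1=x_1^{b-a}dx_1$ and $\xi_i=dx_i$ for $i\ge2$.
\end{proof}

The case $p=0$ gives Stanley's theorem, and in particular shows that
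$Q_\chi$ is \chivar.

\begin{cor}\label{cor:stanley}
$(\Omega^0)^\chi=R\,Q_\chi$ and
$(\Omega^n)^\chi=R\,Q_{\chi\cdot\det}\,\vol$.
\end{cor}

\begin{proof}
By (\ref{free}), $(\Omega^0)^\chi=Rq$ for some polynomial $q$. By
Lemma~\ref{lemma:local}, $S_\pi q=S_\pi Q_\chi$ for every $\pi$, so
$q\doteq Q_\chi$. The second equality is the first for the character
$\chi\cdot\det$, because $g\,\vol=\det(g)^{-1}\vol$.
\end{proof}

\section{$\chi$-wedging}

Shepler's {\em $\chi$-wedge} is the product
$$
  \mu\cw\omega:=\frac{\mu\wedge\omega}{Q_\chi}.
$$
We regard it as an associative product on rational forms, with identity
$Q_\chi$, so no divisibility has to be checked in advance. Given $1$-forms
$\omega_1,\dots,\omega_n$ and $I\in\I^p$, write
$$
  \omega_I:=\omega_{I_1}\cw\dots\cw\omega_{I_p}
   =Q_\chi\,\frac{\omega_{I_1}}{Q_\chi}\wedge\dots\wedge
            \frac{\omega_{I_p}}{Q_\chi},
  \qquad \omega_\emptyset=Q_\chi .
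$$
By (\ref{free}), there exist forms satisfying the hypothesis of the next
proposition.

\begin{prop}\label{prop:basis}
Let $\omega_1,\dots,\omega_n$ be generators of the $R$-module
$(\Omega^1)^\chi$. Then for each $p\ge0$, the forms $\omega_I$ with
$I\in\I^p$ are a basis of $(\Omega^p)^\chi$ over $R$.
\end{prop}

\begin{proof}
Fix an irreducible $\pi$. By Lemma~\ref{lemma:local} with $p=1$, the $n$
forms $\omega_i/Q_\chi$ span the same $S_\pi$-module as the $n$ forms
$\xi_i$. Hence they too are linearly independent over $F$, and the
$\omega_I$ are an $F$-basis of the rational $p$-forms. The $p$-fold wedge
products of the two families also span the same $S_\pi$-module, so
Lemma~\ref{lemma:local} becomes
\begin{equation}\label{local}
  \tag{$**$} S_\pi(\Omega^p)^\chi=\bigoplus_{I\in\I^p}S_\pi\,\omega_I
  \qquad\text{for every }\pi.
\end{equation}

By the inclusion $\supset$, the coefficients of $\omega_I$ in the basis
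$dx_J$ lie in $\bigcap_\pi S_\pi=S$. Since $Q_\chi$ is \chivar{} and each
$\omega_i/Q_\chi$ is invariant, $\omega_I\in(\Omega^p)^\chi$.

Now take $\mu\in(\Omega^p)^\chi$, with unique expansion
$\mu=\sum_It_I\,\omega_I$ over $F$. By the inclusion $\subset$, each $t_I$
lies in $\bigcap_\pi S_\pi=S$. Applying $\chi(g)^{-1}g$ gives
$\mu=\sum_I(gt_I)\,\omega_I$, so $gt_I=t_I$ for all $g\in G$. Thus
$t_I\in R$.
\end{proof}

The product $\omega_I\cw\omega_J$ is zero if $I$ meets $J$, and is
$\pm\omega_{I\cup J}$, with the usual sign, otherwise. This proves
Shepler's theorem:

\begin{cor}\label{cor:main}
The $\chi$-wedge of two elements of $\Omega^\chi$ lies in $\Omega^\chi$.
With this product, $\Omega^\chi$ is the exterior algebra over $R$ of the
free rank $n$ module $(\Omega^1)^\chi$.
\end{cor}

Her criterion for generators (\cite{Shep}, Propositions 1 and 2) follows.

\begin{cor}\label{cor:criterion}
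For $\nu_1,\dots,\nu_n\in(\Omega^1)^\chi$, the following are equivalent:
\begin{enumerate}
\item[(a)] the $\nu_i$ generate $(\Omega^1)^\chi$ over $R$;
\item[(b)] the $\nu_I$, for $I\in\I^p$ and $p\ge0$, generate $\Omega^\chi$
  over $R$;
\item[(c)] $\nu_1\cw\dots\cw\nu_n\doteq Q_{\chi\cdot\det}\,\vol$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop:basis} shows that (a) implies (b). If (b) holds, then
by Corollary~\ref{cor:stanley} each side of (c) generates
$(\Omega^n)^\chi$, and (c) follows because the units of $R$ are constants.
Finally, assume (c). Choose a basis $\omega_1,\dots,\omega_n$ of
$(\Omega^1)^\chi$ and write $\nu_i=\sum_jC_{ij}\,\omega_j$ with
$C_{ij}\in R$. Then
$\nu_1\cw\dots\cw\nu_n=(\det C)\,\omega_1\cw\dots\cw\omega_n$. The
$\omega_j$ satisfy (a), hence (c). So $\det C\in\C^*$, which gives (a).
\end{proof}

\section{Example: $G(r,1,n)$}

Let $G$ be the group of $n\times n$ monomial matrices whose nonzero entries
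are $r$-th roots of unity. Fix $0<a<r$, and let $\chi$ be the character by
which $G$ acts on $(x_1\cdots x_n)^a$. The pair
$(a_H(\chi),a_H(\chi\cdot\det))$ is $(a,a-1)$ for the hyperplanes $x_i=0$,
and is $(0,1)$ for the hyperplanes $x_i=\zeta x_j$ with $\zeta^r=1$. Thus
$$
  Q_\chi=(x_1\cdots x_n)^a,\qquad
  Q_{\chi\cdot\det}\doteq(x_1\cdots x_n)^{a-1}\prod_{i<j}(x_j^r-x_i^r).
$$
At $\pi=x_1$, Lemma~\ref{lemma:local} gives $\xi_1=dx_1/x_1$. This suggests
the \chivar{} forms
$$
  \omega_k=Q_\chi\sum_{i=1}^n x_i^{r(k-1)}\,\frac{dx_i}{x_i},
  \qquad 1\le k\le n.
$$
By Vandermonde's formula they satisfy condition (c), so they generate
$\Omega^\chi$ under $\chi$-wedging.

\section{Logarithmic forms}

Following G. Ziegler \cite{Zieg}, let $\Omega(\A_\chi)$ be the module of
{\em logarithmic forms} of the multiarrangement defined by $Q_\chi$. It
consists of the forms $\omega/Q_\chi$, with $\omega\in\Omega$, such that
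$\alpha_H^{a_H(\chi)}$ divides $\omega\wedge d\alpha_H$ for all $H\in\A$.
Shepler observed that $\Omega^\chi\subset Q_\chi\,\Omega(\A_\chi)$. The
local description identifies the $S$-span of $\Omega^\chi$ exactly. Let
$\iota_H$ denote contraction with a nonzero vector normal to $H$.

\begin{cor}
The module $S\,\Omega^\chi$ consists of those
$\omega\in Q_\chi\,\Omega(\A_\chi)$ such that
$\alpha_H^{a_H(\chi\cdot\det)}$ divides $\iota_H\omega$ for all $H\in\A$.
\end{cor}

\begin{proof}
By (\ref{local}), a form $\omega\in\Omega$ lies in
$S\,\Omega^\chi=\bigoplus_IS\,\omega_I$ if and only if it lies in every
$S_\pi\Omega^\chi$. This is no condition when $G_\pi$ is trivial. For
$\pi=\alpha_H$, use the notation from the proof of
Lemma~\ref{lemma:local}, and write $\omega=\beta+dx_1\wedge\gamma$ with
$\beta$ and $\gamma$ free of $dx_1$. The condition is then that $x_1^a$
divide $\beta$ and $x_1^b$ divide $\gamma$. Finally,
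$\omega\wedge d\alpha_H=\beta\wedge dx_1$ and $\iota_H\omega\doteq\gamma$.
\end{proof}

For $\chi=\det^{-1}$ the condition on $\iota_H\omega$ is empty. We recover
the equality $S\,\Omega^\chi=Q_\chi\,\Omega(\A_\chi)$ of Shepler and Terao
\cite{ST}.

\section{Remarks}

The argument covers vector fields as well. Replace $\bigwedge V^*$ by
$\bigwedge U$, where $U$ is any $G$-module, of dimension $\ell$, on which
each $s_H$ acts as a reflection or as the identity.
Lemma~\ref{lemma:interpolate} is unchanged. In Lemma~\ref{lemma:local},
replace the $dx_i$ by a basis $y_1,\dots,y_\ell$ of $U$ such that $s_H$
multiplies $y_1$ by $\det_U(s_H)$ and fixes the other $y_i$, and take
$b=a_H(\chi\cdot\det_U^{-1})$. The rest of Sections 3 and 4 then goes
through with $\ell$ generators in place of $n$, and with
$Q_{\chi\cdot\det_U^{-1}}\,y_1\wedge\dots\wedge y_\ell$ in place of
$Q_{\chi\cdot\det}\,\vol$. Such modules $U$ are also treated in
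\cite{Beck}. Taking $U=V$ gives Shepler's result for derivations:
$(S\otimes\bigwedge V)^\chi$ is an exterior algebra under $\chi$-wedging,
and \chivar{} vector fields $\theta_1,\dots,\theta_n$ generate it exactly
when
$$
  \theta_1\cw\dots\cw\theta_n\doteq Q_{\chi\cdot\det^{-1}}\,
  \frac{\partial}{\partial x_1}\wedge\dots\wedge
  \frac{\partial}{\partial x_n}.
$$

\end{document}
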